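\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{questions*}{Questions}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cA{{\mathcal A}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\e{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dimB}{\overline{\dim}_B}

\begin{document}

\title[The size of attractors]{The size of attractors\\ of conformal symplectic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
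\keywords{Conformal symplectic dynamics, attractor, entropy, dimension, Lagrangian cycle, Tonelli Hamiltonian.}
\subjclass[2020]{37C45, 37C70, 37B40, 37J39, 49Q15}

\begin{abstract}
We determine how large an attractor of a smooth conformal symplectic diffeomorphism can be, given its entropy. If $f^*\omega=a\,\omega$ in dimension $2n$, a compact invariant set of entropy $\delta\,|\log a|$ has upper box dimension at most
\[\min\Big(n+\delta,\ 2n-\frac{n}{1+\delta}\Big).\]
This function of $\delta$ is optimal for every $n$, already among global attractors in $T^*\T^n$.

When $\delta<1$, we show that each invariant homology class of degree $n$ is represented by exactly one flat cycle supported in the attractor. This cycle is Lagrangian, and it attracts all smooth cycles of its class exponentially fast. Its support is the smallest compact invariant set carrying the class.

The threshold $\delta=1$ is sharp. It is reached by a discounted Tonelli flow with an attracting invariant submanifold which is not isotropic. These results answer questions of Arnaud and Fejoz.
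\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\cM^{2n},\omega)$ be a symplectic manifold. Friction proportional to velocity leads to dynamics which multiply $\omega$ by a constant. We will relate the geometry of their attractors to a single number, the entropy measured in units of dissipation. Maps are $C^\infty$ unless otherwise stated.

\begin{definition}
\quad
\begin{itemize}
\item A diffeomorphism $f$ of $\cM$ is \emph{conformal symplectic} of ratio $a$ if $f^*\omega=a\,\omega$. We exclude $a=1$ and, inverting $f$ if necessary, we assume that $0<a<1$.
\item The \emph{reduced entropy} of a compact invariant set $K$ is
\[\delta(K)=\frac{\ent(f_{|K})}{|\log a|},\]
where $\ent$ is the topological entropy.
\item A compact invariant set $\cA$ is a \emph{global attractor} if, for every compact set $Y$ and every neighbourhood $V$ of $\cA$, we have $f^k(Y)\subset V$ for all large $k$.
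\end{itemize}
\end{definition}

For a flow, these notions refer to the time-one map. Any compact attractor is a global attractor in its basin, so our statements about global attractors apply to it too.

Global attractors exist for discounted Tonelli flows on cotangent bundles \cite{MS}, and for the backward Liouville flow of a completed Liouville domain, whose attractor is the skeleton. They have zero volume. Arnaud and Fejoz \cite{AF} asked what more can be said about their size. They studied invariant submanifolds, and proved that a smooth closed one is isotropic if $\delta<1$. Following Geiges \cite{Ge}, they also gave a non-isotropic example with $\delta=1$.

But attractors are seldom submanifolds. Arnaud, Humili\`ere and Viterbo \cite{AHV} have since used the spectral distance to define a Birkhoff attractor in cotangent bundles of any dimension, and its Hausdorff dimension is at least $n$. We refer to \cite{A} for a recent survey, and to \cite{GLS} for the normally hyperbolic theory. This leaves the following questions.

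\begin{questions*}
By how much can the dimension of an attractor exceed $n$? When, and in what sense, is a non-smooth attractor Lagrangian?
\end{questions*}

\medskip First, we answer the question of size. Theorem~\ref{Tdim} of section~\ref{Sdim} states that every compact invariant set $K$ satisfies
\begin{equation}\label{Emain}
\dimB K\leq D_n(\delta(K)),\qquad D_n(\delta)=
\begin{cases}
n+\delta&\text{if }\delta\leq n-1,\\[1mm]
2n-\dfrac{n}{1+\delta}&\text{if }\delta\geq n-1.
\end{cases}
\end{equation}
Here $\dimB$ is the upper box dimension, which bounds the Hausdorff dimension $\dim_H$. We assume no hyperbolicity, genericity, convexity or exactness. Proposition~\ref{Poptimal} shows that $D_n$ is the smallest continuous function with this property, even if one only considers the Hausdorff dimension of global attractors in $T^*\T^n$.

In particular, an invariant set of dimension larger than $n$ has positive entropy, with an explicit lower bound. A global attractor of zero entropy in a cotangent bundle has dimension exactly $n$, and so does the Birkhoff attractor inside it.

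The classical upper bound of Douady and Oesterl\'e \cite{DO} uses the largest pointwise expansion. For the damped pendulum it tends to $2$ as the friction vanishes, whereas \eqref{Emain} gives $1$. Entropy is known to control the dimension of invariant measures \cite{LY} and of hyperbolic sets \cite{Fa}. These results do not cover a general attractor, most of which may be wandering. The role of the number $n$ reflects the pairing of Lyapunov exponents \cite{WL}.

\medskip Second, we look for the Lagrangian part of a global attractor $\cA$ with $\delta(\cA)<1$. Let $c\in H_n(\cM,\Z)$ be fixed by $f$; for a flow, every class is. We show in section~\ref{Scycles} that the iterates of any smooth cycle of class $c$ converge exponentially fast, in the flat norm, to an invariant cycle $T_c$. The limit is Lagrangian, whether or not the initial cycle is. It is the only flat cycle of class $c$ supported in $\cA$, and it is exact when $f$ is. So the three properties which \cite{AF} examines for invariant submanifolds, namely isotropy, uniqueness and exactness, hold below the threshold for an object which always exists. For larger entropy, we obtain coisotropic cycles in higher degrees.

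The support of $T_c$ is the smallest compact invariant set carrying $c$. On the annulus, this property characterizes the attractor of Birkhoff \cite{Bi}. Thus, when $\delta<1$, his topological definition makes sense on every symplectic manifold. The idea of obtaining an invariant generalized Lagrangian as a limit of iterates is due to \cite{AHV}, where the spectral distance is used. The construction of invariant currents from a convergent series is familiar from hyperbolic and holomorphic dynamics \cite{RS,BS}.

\medskip Third, we show in section~\ref{Sexamples} that the condition $\delta<1$ cannot be weakened. Arnaud and Fejoz asked whether a non-isotropic closed invariant submanifold can occur in a cotangent bundle, and in particular for a discounted Tonelli flow.\footnote{We refer to the questions as they stand in the 2021 preprint of \cite{AF}.} Proposition~\ref{PTonelli} gives such a flow in dimension $6$, the least possible. The submanifold is an attracting graph, disjoint from the zero section, which is invariant too. The global attractor has $\delta=1$ and dimension $n+1$.

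\medskip As in \cite{AF}, entropy enters through Yomdin's theory \cite{Y87,Gr}. We need its parametrizations, and not only the resulting bound on volume growth. They cut the $k$-th iterate of a cube into about $a^{-k\delta}$ pieces of bounded geometry, on each of which $\omega$ has size $a^k$. The Lefschetz isomorphism then forces these pieces to be thin in every dimension above $n$ (section~\ref{Sentropy}). The argument uses infinite smoothness, and it does not settle the following problems.

\begin{questions*}
Is a Liouville domain whose skeleton has $\delta<1$ homotopic to a Weinstein domain? When does the support of $T_c$ coincide with the Birkhoff attractor of \cite{AHV}?
\end{questions*}

\section{Entropy}\label{Sentropy}

We fix a proper embedding of $\cM$ in some $\R^N$ and use the induced Riemannian metric. We write $I^m=[0,1]^m$ and
\[\|g\|_r=\max_{1\leq s\leq r}\ \sup\|D^sg\|.\]
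If a linear map $A$ has singular values $s_1\geq s_2\geq\dots$, its $i$-th exterior power has norm $\|\Lambda^iA\|=s_1\cdots s_i$. The letter $C$ denotes constants which do not depend on the time $k$.

The following statement is the form of Yomdin's theory that we need. It has nothing to do with $\omega$. We derive it from the Yomdin--Gromov lemma in appendix~\ref{AYomdin}.

\begin{proposition}\label{Preparam}
Let $f$ be a smooth self-map of a manifold $\cM\subset\R^N$. Let $X$ be a compact set with $f(X)\subset X$, let $\cV$ be a compact neighbourhood of $X$, and put $h=\ent(f_{|X})$. Let $\sigma:I^m\to\cM$ be smooth, $r\geq1$ and $\e>0$. For every $k\geq0$ there is a family $\Psi_k$ of $C^r$ maps $\psi:I^m\to I^m$ such that
\begin{enumerate}
\item $\#\Psi_k\leq Ce^{k(h+\e)}$;
\item the images of the maps $\psi\in\Psi_k$ cover $\sigma^{-1}(X)$;
\item $\|D\psi\|\leq1$;
\item $g=f^k\circ\sigma\circ\psi$ takes its values in $\cV$ and $\|g\|_r\leq1$.
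\end{enumerate}
\end{proposition}

We call the maps $g$ of item (4) the \emph{plates} of time $k$.

\begin{lemma}\label{Lthin}
If $f$ is conformal symplectic of ratio $a$, the plates of time $k$ satisfy
\[\|g^*\omega\|\leq Ca^k\qquad\text{and}\qquad\|\Lambda^{n+j}Dg\|\leq Ca^{jk}\quad(0\leq j\leq n).\]
\end{lemma}

\begin{proof}
We have $g^*\omega=a^k\,\psi^*\sigma^*\omega$ and $\|D\psi\|\leq1$. This gives the first inequality.

At every point $x$, the Lefschetz map
\[\Lambda^{n-j}T_x^*\cM\to\Lambda^{n+j}T_x^*\cM,\qquad\beta\mapsto\omega^j\wedge\beta,\]
is an isomorphism. Its inverse is bounded on the compact set $\cV$. So a unit covector $\varphi$ of degree $n+j$ at a point of $\cV$ can be written $\varphi=\omega^j\wedge\beta$ with $\|\beta\|\leq C$. As $\|Dg\|\leq1$, the covector $g^*\varphi=(g^*\omega)^j\wedge g^*\beta$ has norm at most $Ca^{jk}$.
\end{proof}

\begin{corollary}\label{Cvolume}
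Assume that $f$ has a global attractor $\cA$, with reduced entropy $\delta$. Let $\sigma:I^m\to\cM$ be smooth, $j\geq0$ and $\e>0$.
\begin{enumerate}
\item If $m=n+j$, the $m$-dimensional volume of $f^k\circ\sigma$, counted with multiplicity, is at most $Ca^{k(j-\delta-\e)}$.
\item For every smooth form $\beta$ of degree $m-2j$,
\[\int_{I^m}\big|(f^k\circ\sigma)^*(\omega^j\wedge\beta)\big|\leq Ca^{k(j-\delta-\e)}.\]
\end{enumerate}
\end{corollary}

\begin{proof}
The set $X=\cA\cup\bigcup_{k\geq0}f^k(\sigma(I^m))$ is compact, $f(X)\subset X$ and $\bigcap_kf^k(X)=\cA$. All invariant measures on $X$ are supported in $\cA$, so the variational principle gives $\ent(f_{|X})=\delta|\log a|$.

Apply Proposition~\ref{Preparam} with $\e|\log a|$ in place of $\e$. We get at most $Ca^{-k(\delta+\e)}$ maps $\psi$, whose images cover $I^m$. By the area formula, each of the two quantities is at most the sum of the corresponding quantities for the plates. By Lemma~\ref{Lthin}, each plate contributes at most $Ca^{jk}$.
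\end{proof}

\section{Dimension}\label{Sdim}

Let $\cov(Y,\eta)$ be the least number of balls of radius $\eta$ needed to cover $Y\subset\R^N$. Then
\[\dimB Y=\limsup_{\eta\to0}\frac{\log\cov(Y,\eta)}{|\log\eta|},\]
and the upper limit may be taken along any geometric sequence tending to $0$.

\begin{theorem}\label{Tdim}
Let $f$ be a smooth conformal symplectic diffeomorphism of a manifold of dimension $2n$. Let $K$ be a compact invariant set with reduced entropy $\delta$. Then
\[\dimB K\leq D_n(\delta)=\min\Big(n+\delta,\ 2n-\frac{n}{1+\delta}\Big).\]
\end{theorem}

We first convert bounds on exterior powers into bounds on covering numbers.

\begin{lemma}\label{Lcover}
Let $g:I^m\to\R^N$ satisfy $\|g\|_r\leq1$, with $m\leq N$. Let $E\subset I^m$ and $0<\eta\leq1$. Assume that
\[\eta^{-i}\|\Lambda^iDg(t)\|\leq J\qquad\text{for all }t\in E\text{ and }0\leq i\leq m.\]
Then $\cov(g(E),\eta)\leq CJ\eta^{-2m/r}$, where $C$ depends only on $m$, $N$ and $r$.
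\end{lemma}

\begin{proof}
Let $s_1\geq\dots\geq s_m$ be the singular values of $Dg(t)$, for $t\in E$. Let $\lambda_i$ be the smallest number of the form $2^l\eta$, with $l\geq0$ an integer, such that $\lambda_i\geq s_i$. As $s_1\leq1$, at most $(2+|\log_2\eta|)^m\leq C\eta^{-m/r}$ sequences $(\lambda_1,\dots,\lambda_m)$ occur when $t$ ranges over $E$.

If exactly $i_0$ of the singular values exceed $\eta$, then for every $i$
\[\frac{\lambda_1\cdots\lambda_i}{\eta^i}\leq2^m\prod_{l=1}^m\max\Big(1,\frac{s_l}{\eta}\Big)=2^m\eta^{-i_0}\|\Lambda^{i_0}Dg(t)\|\leq2^mJ.\]
By the quantitative Sard theorem (appendix~\ref{AYomdin}), the image of the set of points with a given sequence is covered by $CJ\eta^{-m/r}$ balls of radius $\eta$. It remains to sum over the sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdim}]
Fix $r\geq2$ and $\e>0$. Cover $K$ by the images of finitely many smooth cubes $\sigma:I^{2n}\to\cM$, and let $Y$ be the union of these images. Apply Proposition~\ref{Preparam} to each cube, with $X=K$. There are at most $Ca^{-k(\delta+\e)}$ plates of time $k$. The union $P_k$ of their images is compact and, as $K=f^k(K)$,
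\[K\subset P_k\subset f^k(Y).\]

\emph{First bound.} Take $\eta=a^k$. For a plate $g$ and $i\leq n$, we have $\eta^{-i}\|\Lambda^iDg\|\leq\eta^{-n}$. For $i=n+j$, Lemma~\ref{Lthin} gives
\begin{equation}\label{Eext}
\eta^{-i}\|\Lambda^iDg\|\leq C\eta^{-n}\big(a^k/\eta\big)^j.
\end{equation}
So Lemma~\ref{Lcover} applies with $J=C\eta^{-n}$. Summing over the plates,
\[\cov(K,\eta)\leq C\eta^{-(n+\delta+\e+4n/r)}.\]
Since $\e$ and $r$ are arbitrary, $\dimB K\leq n+\delta$.

\emph{Second bound.} Now take $\eta=a^{k(1+\delta)}$. We treat the boundary of $P_k$ in $\cM$ and its interior separately.

By the inverse function theorem, every point of $\partial P_k$ is of the form $g(t)$, where $g$ is a plate and either $t$ lies on a face of $I^{2n}$ or $Dg(t)$ has rank less than $2n$. We apply Lemma~\ref{Lcover} to the restrictions of $g$ to the faces, and to $g$ on its critical set. In both cases, only the exterior powers of order $i\leq2n-1$ contribute. Inequality \eqref{Eext} is valid for any $\eta$, and here $\eta\leq a^k$. So we may take $J=C\eta^{1-2n}a^{k(n-1)}$, and
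\begin{equation}\label{Ebdry}
\begin{split}
\cov(\partial P_k,\eta)&\leq Ca^{-k(\delta+\e)}\,\eta^{1-2n}a^{k(n-1)}\,\eta^{-4n/r}\\
&=Ca^{nk}\eta^{-2n}\cdot a^{-k\e}\eta^{-4n/r}.
\end{split}
\end{equation}

Choose a maximal subset of $K$ which is $2\eta$-separated for the Riemannian distance. The open Riemannian balls of radius $\eta$ around its points are disjoint and connected, and their symplectic volume is comparable to $\eta^{2n}$. The symplectic volume of $P_k\subset f^k(Y)$ is at most $Ca^{nk}$. Hence at most $Ca^{nk}\eta^{-2n}$ of the balls are contained in $P_k$. The others meet $\partial P_k$, so there are at most $C\cov(\partial P_k,\eta)$ of them.

Therefore $\cov(K,2\eta)$ is also bounded by the right-hand side of \eqref{Ebdry}. Since $a^{nk}=\eta^{n/(1+\delta)}$, and since $\e$ and $r$ are arbitrary, we obtain $\dimB K\leq2n-n/(1+\delta)$.
\end{proof}

Read as a lower bound on entropy, the theorem says that a compact invariant set of upper box dimension $D$ has $D<2n$ and
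\[\ent(f_{|K})\geq\frac{D-n}{\min(1,\,2n-D)}\,|\log a|.\]

\begin{corollary}\label{Czero}
Let $\cQ$ be a closed connected manifold of dimension $n$. If a conformal symplectic diffeomorphism of $T^*\cQ$ has a global attractor $\cA$ of zero entropy, then $\dim_H\cA=\dimB\cA=n$.
\end{corollary}

\begin{proof}
Every iterate of the zero section generates $H_n(T^*\cQ,\Z/2)$, hence meets every fiber. These iterates accumulate only on $\cA$. So $\cA$ projects onto $\cQ$, and $\dim_H\cA\geq n$. The opposite bound is Theorem~\ref{Tdim}.
\end{proof}

\begin{remark}
The corollary applies to the damped mechanical systems $\nabla_{\dot q}\dot q=-\operatorname{grad}V(q)-\alpha\dot q$, for every $\alpha>0$ and every smooth potential $V$, however degenerate. Indeed the energy is a Lyapunov function, so that invariant measures are carried by equilibria.

In the situation of the corollary, the Birkhoff attractor of \cite{AHV}, when it is defined, is a subset of $\cA$ of Hausdorff dimension at least $n$. So it has dimension $n$ as well.
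\end{remark}

\section{Invariant cycles}\label{Scycles}

In this section $f$ has a global attractor $\cA$, with reduced entropy $\delta$. We fix an integer $j$ such that
\[0\leq j\leq n-1\qquad\text{and}\qquad\delta<j+1,\]
and we put $m=n+j$. The main case is $j=0$.

A \emph{smooth chain} is a finite integer combination of smooth singular cubes. It defines a current by integration. A \emph{rectifiable current} has integer multiplicities, finite mass $\mathbf M$ and compact support; see \cite{Fe}.

\begin{definition}
\quad
\begin{itemize}
\item A \emph{flat cycle} of class $c\in H_m(\cM,\Z)$ is a current $T=\Sigma+\partial S$, where $\Sigma$ is a smooth cycle of class $c$ and $S$ is a rectifiable current of dimension $m+1$.
\item The \emph{flat distance} $\mathbf F(T,T')$ of two flat cycles of the same class is the infimum of the masses of the rectifiable currents with boundary $T-T'$.
\item A flat cycle $T$ of dimension $n+j$ is \emph{coisotropic} if $T(\omega^{j+1}\wedge\beta)=0$ for every form $\beta$. When $j=0$, we call it \emph{Lagrangian}.
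\item A compact set $B$ \emph{carries} $c$ if the real class defined by $c$ comes from $H_m(V,\R)$ for every neighbourhood $V$ of $B$.
\end{itemize}
\end{definition}

A closed oriented $C^1$ submanifold of dimension $m$ defines a flat cycle. This cycle is coisotropic, or Lagrangian, exactly when the submanifold is.

\begin{theorem}\label{Tcycle}
Let $c\in H_m(\cM,\Z)$ satisfy $f_*c=c$.
\begin{enumerate}
\item There is exactly one flat cycle $T_c$ of class $c$ supported in $\cA$.
\item It is invariant and coisotropic. In particular, it is Lagrangian if $j=0$.
\item For every smooth cycle $\Sigma$ of class $c$ and every $\e>0$,
\[\mathbf F(f^k_*\Sigma,T_c)\leq Ca^{k(j+1-\delta-\e)}.\]
\item The support of $T_c$ is the smallest compact invariant set carrying~$c$.
\end{enumerate}
\end{theorem}

\subsection{Existence and isotropy}\label{SSexist}

\begin{proof}[Construction of $T_c$ and proof of (2) and (3)]
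We may assume that $\e<j+1-\delta$. Let $\Sigma$ be a smooth cycle of class $c$. Since $f_*c=c$, there is a smooth chain $\Gamma$ with $\partial\Gamma=f_*\Sigma-\Sigma$. Its dimension is $n+j+1$, so Corollary~\ref{Cvolume} gives
\begin{equation}\label{Emass}
\mathbf M(f^k_*\Gamma)\leq Ca^{k(j+1-\delta-\e)}.
\end{equation}
The supports of the chains $f^k_*\Gamma$ stay in a compact set. Hence their sum converges in mass to a rectifiable current. Define
\[T_c=\Sigma+\partial\sum_{l\geq0}f^l_*\Gamma.\]
Then $T_c-f^k_*\Sigma=\partial\sum_{l\geq k}f^l_*\Gamma$, which proves (3) for this cycle $\Sigma$. Another smooth cycle of class $c$ differs from $\Sigma$ by the boundary of a smooth chain. This chain also satisfies \eqref{Emass}, so (3) holds in general.

As the limit of the cycles $f^k_*\Sigma$, the current $T_c$ is invariant and supported in $\cA$. Finally, the second part of Corollary~\ref{Cvolume} gives
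\[T_c(\omega^{j+1}\wedge\beta)=\lim_{k\to\infty}\int_{f^k_*\Sigma}\omega^{j+1}\wedge\beta=0.\qedhere\]
\end{proof}

\subsection{Uniqueness}

A flat cycle need not be smooth, so we cannot apply Corollary~\ref{Cvolume} to it. We use Theorem~\ref{Tdim} instead, through the inequality
\begin{equation}\label{Esmall}
\dim_H\cA\leq n+\delta<m+1.
\end{equation}

\begin{lemma}\label{Lsupport}
Let $T$ be a flat cycle of dimension $m$ supported in $\cA$. If a compact subset $B$ of $\cA$ carries the class of $T$, then $\supp T\subset B$. In particular, $T=0$ if its real homology class vanishes.
\end{lemma}

\begin{proof}
We first compare homology in $\cM$ with homology near $\cA$. Let $U\supset\cA$ be the interior of a compact domain with smooth boundary. As $H_m(U,\R)$ has finite dimension, there is a relatively compact open set $U'\supset U$ such that every class of $H_m(U,\R)$ which vanishes in $\cM$ already vanishes in $U'$. The pairs $f^k(U)\subset f^k(U')$ have the same property. Moreover $f^k(U')$ lies in any given neighbourhood of $\cA$ when $k$ is large.

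A form of degree $m$ with compact support in $\cM\setminus B$ is a finite sum of forms
\[\varphi=g_0\,dg_1\wedge\dots\wedge dg_m,\]
where the $g_i$ are smooth functions and $g_0$ vanishes near $B$. So it is enough to prove that $T(\varphi)=0$.

Let $G=(g_0,\dots,g_m):\cM\to\R^{m+1}$ and write $T=\Sigma+\partial S$. The sum of $G_*S$ and of a cone over $G_*\Sigma$ is a rectifiable current of top dimension in $\R^{m+1}$, with boundary $G_*T$. It is therefore given by a function $\theta\in L^1(\R^{m+1})$, and for every $m$-form $\nu$ on $\R^{m+1}$,
\begin{equation}\label{Etheta}
T(G^*\nu)=\int\theta\,d\nu.
\end{equation}
In particular $T(\varphi)$ is the integral of $\theta$. By \eqref{Esmall}, the compact set $G(\cA)$ has Lebesgue measure zero. So it suffices to show that $\theta$ vanishes almost everywhere outside $G(\cA)$.

Consider a smooth form of top degree with compact support in $\R^{m+1}\setminus G(\cA)$, and write it as $d\nu$. Then $G^*\nu$ is closed near $\cA$, hence on $f^k(U')$ for some $k$. Since $B$ carries the class of $T$, this class has a smooth representative $Z$, with real coefficients, lying in $f^k(U)\cap\{g_0=0\}$. The cycle $T-Z$ is supported in $f^k(U)$ and is homologous to zero in $\cM$, hence in $f^k(U')$. Thus
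\[T(G^*\nu)=Z(G^*\nu)=\int_{G_*Z}\nu.\]
The cycle $G_*Z$ lies in a hyperplane of $\R^{m+1}$, on which the $m$-form $\nu$ is exact. So this integral vanishes. By \eqref{Etheta}, $\theta=0$ almost everywhere outside $G(\cA)$.

The last assertion is the case $B=\emptyset$, with $Z=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Tcycle}]
The difference of two flat cycles of class $c$ supported in $\cA$ vanishes by Lemma~\ref{Lsupport}. This proves (1).

The support of $T_c$ is compact and invariant, and it carries $c$ by de Rham's theorem. Any compact invariant set $B$ is contained in $\cA$. If $B$ carries $c$, it contains $\supp T_c$ by Lemma~\ref{Lsupport}. This proves (4).
\end{proof}

For a flow, uniqueness implies that $T_c$ is invariant at all times. We also obtain a uniqueness result for submanifolds. The one in \cite{AF} needs no bound on entropy, but concerns Lagrangian submanifolds of $T^*\cQ$ which are Hamiltonian isotopic to the zero section. Here there is no such hypothesis on the submanifold, nor any isotopy hypothesis on~$f$.

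\begin{corollary}\label{Csub}
Assume that $\delta<1$. Consider the invariant closed connected orientable $C^1$ submanifolds of dimension $n$.
\begin{enumerate}
\item Each of them is Lagrangian, and its class in $H_n(\cM,\R)$ is not zero.
\item Two of them whose classes are proportional coincide.
\end{enumerate}
In particular, the cotangent bundle of a closed connected manifold contains at most one of them.
\end{corollary}

\begin{proof}
Such a submanifold $\cN$ lies in $\cA$. Replacing $f$ by $f^2$ does not change $\cA$ or $\delta$, so we may assume that $f$ fixes the class $c$ of $\cN$. By Theorem~\ref{Tcycle}, integration on $\cN$ is the current $T_c$. Hence $\cN$ is Lagrangian. Its real class is not zero, by Lemma~\ref{Lsupport}.

If the classes of $\cN$ and $\cN'$ are proportional, there are non-zero integers $l,l'$ such that the real class of $l\cN-l'\cN'$ vanishes. By Lemma~\ref{Lsupport} this current is zero, so $\cN=\cN'$.
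\end{proof}

\subsection{Exactness}

Assume now that $\omega=-d\lambda$ and that $f$ is \emph{exact}, that is, $f^*\lambda-a\lambda=dS$ for some function $S$. A Lagrangian submanifold is exact when it lifts to a Legendrian submanifold of $\cM\times\R$, for the contact form $\vartheta=dz-\lambda$. The cycles $T_c$ have the same property.

\begin{proposition}
Assume that $f$ is exact and $\delta<1$. Let $c\in H_n(\cM,\Z)$ be fixed by $f$. Then $T_c$ is the projection of a flat cycle $\widehat T_c$ of $\cM\times\R$ such that $\widehat T_c(\vartheta\wedge\beta)=0$ for every form $\beta$. This cycle is supported in the graph of the continuous function
\[u=\sum_{k\geq0}a^k\,S\circ f^{-k-1}:\cA\to\R.\]
\end{proposition}

\begin{proof}
The diffeomorphism $\hat f(x,z)=(f(x),az+S(x))$ satisfies $\hat f^*\vartheta=a\vartheta$. Forward orbits of compact sets are bounded, and the points with a bounded full orbit form the graph of $u$. So this graph is a global attractor, and $\hat f$ acts on it as $f$ does on $\cA$.

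A plate $g$ of time $k$ for $\hat f$ satisfies $\|g^*\vartheta\|+\|g^*\omega\|\leq Ca^k$. By the Lefschetz isomorphism, every covector of degree $n+1$ on $\cM\times\R$ can be written $\vartheta\wedge\beta+\omega\wedge\beta'$, with uniform bounds on compact sets. Hence $\|\Lambda^{n+1}Dg\|\leq Ca^k$.

As in Corollary~\ref{Cvolume}, we deduce two estimates by $Ca^{k(1-\delta-\e)}$: one for the mass of the $k$-th iterate of a smooth $(n+1)$-chain, and one for the integral of $\vartheta\wedge\beta$ over the $k$-th iterate of a smooth $n$-chain. The construction of section~\ref{SSexist} then gives $\widehat T_c=\lim\hat f^k_*(\Sigma\times\{0\})$, with the stated properties.
\end{proof}

\section{Examples}\label{Sexamples}

\subsection{Attractors of maximal dimension}

\begin{proposition}\label{Poptimal}
Let $n\geq1$ and $\delta\geq0$. There is a sequence of conformal symplectic diffeomorphisms $f_\ell$ of $T^*\T^n$, with global attractors $\cA_\ell$, such that
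\[\delta(\cA_\ell)\to\delta\qquad\text{and}\qquad\dim_H\cA_\ell\to D_n(\delta).\]
Each $f_\ell$ is a composition of a fiberwise homothety and of Hamiltonian diffeomorphisms.
\end{proposition}

The construction inserts a self-affine set of Bedford--McMullen type \cite{Mc} in the attractor of a dissipative standard map.

\begin{proof}
For $\delta=0$, a fiberwise homothety is an example. Let $\delta>0$. For a large integer $\ell$, put
\[a=1/\ell,\qquad s=\min\big(\lfloor\ell^\delta\rfloor,\ell^{n-1}\big),\qquad b=s\,\lfloor\ell^\delta/s\rfloor.\]
As $\ell\to\infty$,
\begin{equation}\label{Elimits}
\frac{\log b}{\log\ell}\to\delta\qquad\text{and}\qquad\frac{\log s}{\log\ell}\to\min(\delta,n-1).
\end{equation}
Fix, independently of $\ell$, a smooth odd function $v$ on $\T=\R/\Z$ such that $v(x)=x$ for $|x|\leq1/4$.

\emph{A horseshoe.} On $T^*\T$, consider the map of ratio $a$
\[F(x,y)=(x+10b\,y',\ y'),\qquad y'=ay+v(x).\]
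For $|x|\leq1/4$ it is induced by the matrix
\[L=\begin{pmatrix}1+10b&10ab\\1&a\end{pmatrix},\]
whose eigenvalues are $\mu\in(10b+1,10b+2)$ and $\nu=a/\mu$. Write $(1,0)=E_u+E_s$, where $E_u$ and $E_s$ are eigenvectors for $\mu$ and $\nu$. The first coordinate of $E_s$ is $(a-\nu)/(\mu-\nu)\in(0,\frac1{10b})$, and that of $E_u$ is in $(0,1)$.

To a sequence $\mathbf i=(i_k)\in\{0,\dots,b-1\}^{\Z}$ we associate the point
\[w(\mathbf i)=\Big(\sum_{k\geq0}\mu^{-k-1}i_k\Big)E_u-\Big(\sum_{k\geq1}\nu^{k-1}i_{-k}\Big)E_s.\]
Its first coordinate lies in $[-1/5,1/5]$, and $Lw(\mathbf i)-(i_0,0)$ is the point associated with the shifted sequence. As $\mu>b$ and $1/\nu>b$, the map $w$ is injective. So it conjugates the shift on $b$ symbols to the restriction of $F$ to a Cantor set.

\emph{The coupling.} We use coordinates $(x,y,q,p)$ on $T^*\T\times T^*\T^{n-1}$. Choose a map
\[\pi:\{0,\dots,b-1\}\to\{0,\dots,\ell-1\}^{n-1}\]
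which takes $s$ values, each $b/s$ times. Choose a smooth compactly supported map $W:T^*\T\to\R^{n-1}$ which is equal to $\pi(i_0)$ near each point $w(\mathbf i)$. Let $\phi$ be the time-one map of the Hamiltonian $-\kappa\sum_lW_l(x,y)v(q_l)$, where $\kappa>0$ is so small that all exterior powers of $D\phi$ have norm at most $2$. Define
\[f_\ell=F_0\circ\phi,\qquad\text{where}\quad F_0(x,y,q,p)=(F(x,y),q,ap).\]
When $n=1$, this means that $f_\ell=F$.

The map $f_\ell$ multiplies the momenta $(y,p)$ by $a$, up to a bounded term. So it has a global attractor $\cA_\ell$. If $(x,y)=w(\mathbf i)$ and $q\in[-1/5,1/5]^{n-1}$, the only effect of $\phi$ is to add $\kappa\pi(i_0)$ to $p$. Hence the points
\begin{equation}\label{Ecoding}
\Big(w(\mathbf i),\ q,\ \kappa\sum_{k\geq1}\ell^{-k}\pi(i_{-k})\Big),\qquad q\in[-1/5,1/5]^{n-1},
\end{equation}
form a compact invariant set, which is contained in $\cA_\ell$.

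\emph{Entropy.} This set has entropy at least $\log b$. On the other hand, $DF_0$ has at most one singular value larger than $1$. So all exterior powers of $Df_\ell$ have norm at most $C_0b$, where $C_0$ depends only on $v$. By Ruelle's inequality \cite{Ru} and the variational principle, the entropy of $\cA_\ell$ is at most $\log(C_0b)$. By \eqref{Elimits}, $\delta(\cA_\ell)\to\delta$.

\emph{Dimension.} Push forward by \eqref{Ecoding} the product of the uniform Bernoulli measure and of Lebesgue measure. For small $\rho$, let $k_u$, $k_s$ and $k_p$ be the integer parts of the quotients of $|\log\rho|$ by $\log\mu$, $\log(\ell\mu)$ and $\log\ell$. Note that $k_s\leq k_p$. If the point \eqref{Ecoding} lies in a given ball of radius $\rho$, each of the three words
\[(i_0,\dots,i_{k_u-1}),\qquad(i_{-1},\dots,i_{-k_s}),\qquad(\pi(i_{-1}),\dots,\pi(i_{-k_p}))\]
can take only a number of values which is bounded independently of $\rho$. So the measure of the ball is at most a constant times
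\[\rho^{n-1}\,b^{-k_u}\,b^{-k_s}\,s^{-(k_p-k_s)}.\]
The mass distribution principle gives
\[\dim_H\cA_\ell\geq n-1+\frac{\log b}{\log\mu}+\frac{\log s}{\log\ell}+\frac{\log(b/s)}{\log(\ell\mu)}.\]
By \eqref{Elimits}, the right-hand side tends to
\[n+\min(\delta,n-1)+\frac{\max(0,\delta-n+1)}{1+\delta}=D_n(\delta).\]
The matching upper bound follows from Theorem~\ref{Tdim} and the continuity of $D_n$.
\end{proof}

\subsection{A Tonelli flow with a non-isotropic attracting submanifold}

A Hamiltonian $H$ on $T^*\cQ$ is Tonelli if it is superlinear, with positive definite Hessian, in each fiber. Its flow with discount $\alpha>0$ is given by
\[\dot q=\partial_pH,\qquad\dot p=-\partial_qH-\alpha p.\]
At time $t$, it multiplies $\omega$ by $e^{-\alpha t}$.

\begin{proposition}\label{PTonelli}
There are a closed orientable $3$-manifold $\cQ$ and a discounted Tonelli flow on $T^*\cQ$ with the following properties.
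\begin{enumerate}
\item The zero section is invariant.
\item The graph of a $1$-form $\beta$ is invariant and attracting, where neither $\beta$ nor $d\beta$ vanishes anywhere. So this graph is disjoint from the zero section and is nowhere isotropic.
\item The global attractor has reduced entropy $1$ and dimension $4=D_3(1)$.
\end{enumerate}
\end{proposition}

Thus, at $\delta=1$, the class of the zero section has two invariant representatives, one of which is not Lagrangian, and there is no smallest invariant set carrying it. The base $\cQ$ and its forms $\beta_\pm$ are those of \cite{Ge,AF}. The Hamiltonian adapts Ma\~n\'e's construction \cite{Ma} to a graph which is not Lagrangian. For the conservative dynamics of Hamiltonians of this kind, see \cite{BT,BP}.

\begin{proof}
Let $A\in SL(2,\Z)$ have eigenvalues $e^{\pm\alpha}$, with $\alpha>0$. Let $\xi_\pm$ be linear coordinates on $\R^2$ such that $\xi_\pm\circ A=e^{\pm\alpha}\xi_\pm$. Let $\cQ$ be the quotient of $\T^2\times\R$ by $(\xi,z)\mapsto(A\xi,z-1)$. The forms $\beta_\pm=e^{\pm\alpha z}d\xi_\pm$ and $dz$ descend to a coframe of $\cQ$. Writing a covector as
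\[p=u\,\beta_-+v\,\beta_++w\,dz,\]
we identify $T^*\cQ$ with $\cQ\times\R^3$. We take the discount $\alpha$ and the Tonelli Hamiltonian
\[H=w+E,\qquad E=\tfrac12\big((u-1)^2+v^2+w^2\big).\]

The momenta conjugate to $\xi_-$, $\xi_+$ and $z$ are $e^{-\alpha z}u$, $e^{\alpha z}v$ and $w$. The equations of motion are therefore
\[\dot\xi_-=e^{\alpha z}(u-1),\qquad\dot\xi_+=e^{-\alpha z}v,\qquad\dot z=1+w\]
in the base, and
\begin{equation}\label{Ereduced}
\dot u=\alpha uw,\qquad\dot v=-\alpha v(2+w),\qquad\dot w=-\alpha\big(u(u-1)-v^2+w\big)
\end{equation}
in the fiber. The latter system is autonomous on $\R^3$, and it satisfies
\[\dot E=-\alpha(2v^2+w^2).\]
As $E$ is proper and $|\dot E|\leq4\alpha E$, the flow is complete.

The only full orbits of \eqref{Ereduced} in $\{v=w=0\}$ are the equilibria $(0,0,0)$ and $(1,0,0)$, at which $E=1/2$ and $E=0$. By LaSalle's principle, every orbit converges to one of them, and every orbit in $\{E<1/2\}$ converges to the second. These equilibria correspond to the zero section and to the graph of $\beta=\beta_-$. Since $d\beta=-\alpha\,dz\wedge\beta$, this proves (1) and (2).

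Every compact subset of $\R^3$ eventually enters the ball $\{E\leq1\}$. The forward images of this ball decrease to a compact connected set $\cA_0$ containing both equilibria. The global attractor is $\cA=\cQ\times\cA_0$, so $\dim_H\cA\geq4$.

By Poincar\'e recurrence, the invariant measures are carried by the two invariant graphs. On the graph of $\beta$, the vector field is $\partial_z$. This is the suspension of $A$, whose entropy is $\alpha$. On the zero section, the vector field is $\partial_z-e^{\alpha z}\partial_{\xi_-}$. It is conjugate to $\partial_z$ by the map $\xi_-\mapsto\xi_-+e^{\alpha z}/\alpha$, which descends to $\cQ$. So $\cA$ has entropy $\alpha$, that is, $\delta(\cA)=1$. Theorem~\ref{Tdim} then gives $\dimB\cA\leq4$.
\end{proof}

\begin{remark}
Taking the product with the damped geodesic flow of a flat torus, we get such an example for every $n\geq3$. There is no non-isotropic closed invariant submanifold in the cotangent bundle of a closed surface. Indeed invariant closed surfaces are isotropic \cite{AF}, and an invariant closed hypersurface would enclose an invariant open set of finite positive volume.
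\end{remark}

\appendix

\section{Yomdin's theory}\label{AYomdin}

We use two classical results. The first one is the quantitative Sard theorem. It is usually stated on a ball; the case of a cube follows by extending the map.

\begin{theorem*}[Yomdin \cite{Y83}; see also {\cite[Chapter 9]{YC}}]
Let $g:I^m\to\R^N$ be a $C^r$ map with $\|g\|_r\leq1$ and $m\leq N$. Let $\lambda_1\geq\dots\geq\lambda_m\geq0$. Let $E$ be the set of points at which the singular values of $Dg$ satisfy $s_i\leq\lambda_i$ for all $i$. Then, for $0<\eta\leq1$,
\[\cov(g(E),\eta)\leq C(m,N,r)\sum_{i=0}^m\frac{\lambda_1\cdots\lambda_i}{\eta^i}\,\eta^{-(m-i)/r}.\]
\end{theorem*}

The second one is the main lemma behind Yomdin's inequality.

\begin{theorem*}[Yomdin \cite{Y87}, Gromov \cite{Gr}]
There is a constant $c=c(m,N,r)$ with the following property. Let $g:I^m\to\R^N$ be a $C^r$ map with $\|D^rg\|\leq A$, where $A\geq1$, and let $B$ be a closed ball of radius $1$. Then $g^{-1}(B)$ is covered by the images of at most $cA^{m/r}$ maps $\psi:I^m\to I^m$ of class $C^r$ such that $\|\psi\|_r\leq1$ and $\|g\circ\psi\|_r\leq1$.
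\end{theorem*}

Let us recall why $\psi$ is controlled as well as $g\circ\psi$, since Lemma~\ref{Lthin} depends on it. After subdividing $I^m$ into cubes of side about $A^{-1/r}$ and rescaling, $g$ is at bounded $C^r$ distance from its Taylor polynomial $P$. One then applies the algebraic lemma \cite{Gr,BN} to the graph of $P$, over the set where $P$ is at bounded distance from $B$. This gives boundedly many charts $(\psi,P\circ\psi)$ of bounded $C^r$ norm. A last subdivision brings the norms below $1$.

\begin{proof}[Proof of Proposition \ref{Preparam}]
Extend $f_{|\cV}$ to a smooth compactly supported map $\tilde f:\R^N\to\R^N$, and let $L\geq1$ be a bound for $\|D\tilde f\|$. Increasing $r$ only strengthens the conclusion, so we may assume that $L^{m/r}\leq e^{\e/4}$. Let $b_r$ be the number of terms in the chain rule of order $r$. Choose an integer $q$ such that $c\,b_r^{m/r}\leq e^{q\e/4}$, and put $F=\tilde f^q$. Finally, choose $\rho\in(0,1)$ so small that
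\begin{itemize}
\item $\rho^{s-1}\|D^sF\|\leq1$ for $2\leq s\leq r$;
\item if $x\in\cM$ is within $\sqrt m\,\rho$ of $X$, then $f^i(x)\in\cV$ for $0\leq i\leq q$.
\end{itemize}

Call a map $g:I^m\to\cM$ \emph{small} if $\|g\|_r\leq\rho$ and its image meets $X$. For such a map we have $f^q\circ g=F\circ g$, and the chain rule gives
\[\|D^r(F\circ g)\|\leq b_rL^q\rho.\]
Let $B$ be a closed ball of radius $\rho$, and apply the Yomdin--Gromov theorem to $\rho^{-1}F\circ g$. The set $g^{-1}(X\cap f^{-q}(B))$ is covered by the images of at most
\[c\,(b_rL^q)^{m/r}\leq e^{q\e/2}\]
maps $\psi$ with $\|D\psi\|\leq1$. We discard those whose image misses this set. For the others, $f^q\circ g\circ\psi$ is again small.

Subdivide $I^m$ and discard the pieces which miss $\sigma^{-1}(X)$, so that $\sigma$ is replaced by finitely many small maps. By induction on $l$, for every $z\in X$ the set
\[\big\{t\in\sigma^{-1}(X)\ ;\ |f^{iq}(\sigma(t))-f^{iq}(z)|\leq\rho\ \text{ for }1\leq i\leq l\big\}\]
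is covered by the images of at most $Ce^{lq\e/2}$ maps $\psi$ such that $\|D\psi\|\leq1$ and $f^{lq}\circ\sigma\circ\psi$ is small. By the definition of entropy, $Ce^{lq(h+\e/2)}$ of these sets cover $\sigma^{-1}(X)$. This proves the proposition for $k=lq$.

If $k=lq+i$ with $0<i<q$, we compose the small maps of time $lq$ with $f^i$. The resulting maps take their values in $\cV$, and their $C^r$ norms are bounded independently of $k$. Subdividing $I^m$ into a bounded number of cubes brings these norms below $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.-C. Arnaud, \emph{Conformally symplectic dynamics}, arXiv:2603.00758.

\bibitem{AF} M.-C. Arnaud and J. Fejoz, \emph{Invariant submanifolds of conformal symplectic dynamics}, J. \'Ec. polytech. Math. \textbf{11} (2024), 159--185; arXiv:2110.05062.

\bibitem{AHV} M.-C. Arnaud, V. Humili\`ere and C. Viterbo, \emph{Higher dimensional Birkhoff attractors} (with an appendix by M. Zavidovique), J. \'Ec. polytech. Math. \textbf{13} (2026); arXiv:2404.00804.

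\bibitem{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\mathbb C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

\bibitem{BN} G. Binyamini and D. Novikov, \emph{The Yomdin--Gromov algebraic lemma revisited}, arXiv:2009.02082.

\bibitem{Bi} G. D. Birkhoff, \emph{Sur quelques courbes ferm\'ees remarquables}, Bull. Soc. Math. France \textbf{60} (1932), 1--26.

\bibitem{BT} A. V. Bolsinov and I. A. Taimanov, \emph{Integrable geodesic flows with positive topological entropy}, Invent. Math. \textbf{140} (2000), 639--650.

\bibitem{BP} L. T. Butler and G. P. Paternain, \emph{Magnetic flows on Sol-manifolds: dynamical and symplectic aspects}, Comm. Math. Phys. \textbf{284} (2008), 187--202.

\bibitem{DO} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris \textbf{290} (1980), 1135--1138.

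\bibitem{Fa} A. Fathi, \emph{Expansiveness, hyperbolicity and Hausdorff dimension}, Comm. Math. Phys. \textbf{126} (1989), 249--262.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Ge} H. Geiges, \emph{Examples of symplectic $4$-manifolds with disconnected boundary of contact type}, Bull. London Math. Soc. \textbf{27} (1995), 278--280.

\bibitem{GLS} M. Gidea, R. de la Llave and T. M-Seara, \emph{Geometric, topological and dynamical properties of conformally symplectic systems, normally hyperbolic invariant manifolds, and scattering maps}, arXiv:2508.14794.

\bibitem{Gr} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, S\'eminaire Bourbaki, Ast\'erisque \textbf{145--146} (1987), 225--240.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms. II}, Ann. of Math. \textbf{122} (1985), 540--574.

\bibitem{Ma} R. Ma\~n\'e, \emph{On the minimizing measures of Lagrangian dynamical systems}, Nonlinearity \textbf{5} (1992), 623--638.

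\bibitem{MS} S. Mar\`o and A. Sorrentino, \emph{Aubry--Mather theory for conformally symplectic systems}, Comm. Math. Phys. \textbf{354} (2017), 775--808.

\bibitem{Mc} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.

\bibitem{Ru} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{RS} D. Ruelle and D. Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology \textbf{14} (1975), 319--327.

\bibitem{WL} M. P. Wojtkowski and C. Liverani, \emph{Conformally symplectic dynamics and symmetry of the Lyapunov spectrum}, Comm. Math. Phys. \textbf{194} (1998), 47--60.

\bibitem{Y83} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{Y87} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

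\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
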